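# Wait-Free Single-Writer Memory from Fewer than 2n−1 Registers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many multi-writer registers $n$ processes need to emulate a single-writer memory wait-free when no register is assigned to them in advance. The best known algorithm uses $2n-1$ registers, and Imbs, Kuznetsov and Rieutord conjectured that this is optimal. We disprove the conjecture with an algorithm that uses $\lceil 15n/8\rceil+1$ registers. We also raise the lower bound from $n+1$ to $n+\Omega(\sqrt n)$, and show that anonymous processes need at least $(6n-7)/5$ registers for the corresponding object, the weak-set.

## 1 Introduction

Shared-memory algorithms are usually written for a memory in which every process has a register that nobody else writes. This presupposes an assignment of registers to processes. If at most $n$ processes participate but their identifiers come from an unbounded set, no such assignment is available. The processes must then emulate a single-writer memory from registers that all of them may overwrite.

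For a lock-free emulation, in which some process always makes progress, $n$ registers are necessary and sufficient [5]. For a wait-free emulation, in which every correct process makes progress, the best known algorithm uses $2n-1$ registers [5]. It pays for each process twice. A slow process may erase a register at any time, so values need an additional copy. A slow process may also have all its own writes erased, so it needs a register in which it can be heard.

Imbs, Kuznetsov and Rieutord [12] conjectured that both costs are unavoidable. Call an emulation *$k$-obstruction-free* if every correct process makes progress whenever at most $k$ processes are correct. Their Conjecture 1 states that no comparison-based $k$-obstruction-free emulation uses only $n+k-2$ registers. For $k=n$, it says that $2n-1$ is optimal for wait-freedom. They proved the case $k=2$.

We first show that the conjecture is false, by a margin linear in $n$. Our wait-free algorithm uses $\lceil 15n/8\rceil+1$ registers. It forms groups of four processes that share three registers. At first, these registers suffice for all active members to be heard. When they no longer suffice, the group provides evidence that restricts where one of its members can write next. Everybody may then keep one copy fewer. In both situations the group saves a register.

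We then show that the cost of wait-freedom over lock-freedom nevertheless grows with $n$. Every comparison-based wait-free emulation needs $n+\Omega(\sqrt n)$ registers. For anonymous processes, where the weak-set takes the place of the single-writer memory, the same argument gives $(6n-7)/5$. We do not determine the exact optimum in either model.

### 1.1 Related work

The bounds $n$ and $2n-1$ are due to Delporte-Gallet, Fauconnier, Gafni and Rajsbaum [5]. Emulations whose space adapts to the number of participants appear in [4]. In [12], a $k$-obstruction-free emulation with $n+k-1$ registers is given, together with the lower bound $n+1$ for $k\ge2$. Our algorithm keeps two ideas of [5, 12]: a value is safe once it has more copies than there are pending writes, and a process is helped once it has a register to itself.

Weak-sets were introduced in [3], and we use the specification in [8]. Anonymous processes can implement them lock-free with $n$ registers [6] and wait-free with a linear number of registers [7]. For the related timestamp problem, $n$ registers suffice even for an anonymous wait-free solution [9].

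Our lower bounds use covering [2], clones [10], and an argument about a single decisive step as in [11]. From [12] we take the hiding of a process behind registers that are written infinitely often, and the use of processes that may be covering either of two registers. We know of no earlier lower bound above $n+1$ in either model.

## 2 Model and Definitions

At most $n\ge2$ deterministic, asynchronous processes participate in an execution. They know $n$, and any number of them may crash. They communicate through $m$ atomic multi-writer multi-reader registers. As in [5, 12], the size of a register is not bounded. An implementation is *wait-free* if a process that takes infinitely many steps completes each of its operations.

In the *comparison-based* model, the processes have distinct integer identifiers and run the same program. Replacing the identifiers in an execution by others in the same relative order gives an execution with the same sequence of register accesses. In the *anonymous* model, the processes run the same program and have no identifiers.

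### 2.1 Single-writer memory and weak-sets

A *single-writer memory* [12] has operations $\mathit{write}(v)$ and $\mathit{collect}$. A collect returns at most one value per process. This value belongs to the last write of that process that completed before the collect began, or to a concurrent write. A process may be omitted only if it had completed no write when the collect began.

A *weak-set* has operations $\mathit{add}(v)$ and $\mathit{get}$, where $v$ ranges over an infinite domain. The set returned by a get includes every value whose add completed before the get began. It includes only values whose add began before the get ended.

In the comparison-based model, each object implements the other without further registers. To perform its $t$-th write, with value $v$, process $p$ adds $(p,t,v)$. A collect performs a get and keeps the entry with the largest $t$ for each $p$. Conversely, a process adds a value by writing the set of all values it has added, and a get returns the union of the collected sets. We therefore work with weak-sets throughout.

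### 2.2 Rounds

Our algorithm proceeds in asynchronous *rounds*. A round consists of an atomic scan of all registers followed by one write.

Scans need no extra registers, by the construction of [1]. Every write carries the identifier of the writer, a sequence number, and the result of the scan of its round. A scanning process reads all registers in repeated passes. If two consecutive passes agree, it returns their contents. Otherwise it has found a new write, performed during its scan. After at most $n+1$ such failures, it has found two writes by the same process. It returns the scan attached to the later one, which took place within its own scan.

We thus treat a scan, with the local computation that follows it, as one instantaneous step. Between the scan and the write of a round, a process is *pending on* the register it is going to write.

## 3 Implementing a weak-set with ⌈15n/8⌉+1 registers

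Let $g=\lfloor n/8\rfloor$. We use $2n+1-g=\lceil15n/8\rceil+1$ registers:

- one register called the *bell*;
- a *pool* $P$ of $2n-4g$ registers;
- $g$ *cells*, each consisting of three registers $X_1,X_2,X_3$.

Each cell has four *seats*, and the process that acquires seat $i$ is *member $i$* of the cell. We also number the seats globally from $1$ to $4g$.

Values are normally made safe by copying them to a part of the pool called the *board*. The board initially has $n$ registers. The remaining pool registers serve processes that cannot be heard elsewhere. The bell spreads control information, of which there is only a finite amount.

A new member announces each of its pool writes in its cell beforehand. Member $i\le3$ announces in $X_i$, and member 4 announces in $X_2$ and then in $X_1$. If two of the members 1, 2 and 4 keep running, some member eventually stops announcing, and the cell becomes *closed*. A closed cell needs one pool register in which a member can be heard. In return, it always contains a member that is not pending on the board, so the board can shrink by one register.

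### 3.1 Implementation

Every register is initially $\bot$ and later holds a triple (writer, view, target). The *target* is a pool register or $\bot$. The *view* is a set of added values and control *facts*. A register containing $\bot$ has the empty view. The facts are:

- $\mathit{claim}(p,j)$: process $p$ tries seat $j$, where $j=4g+1$ means that it has tried all seats;
- $\mathit{holds}(p,j)$: process $p$ has acquired seat $j$;
- $\mathit{local}(c,i)$ and $\mathit{out}(c,i)$: member $i$ of cell $c$ has entered the mode of that name;
- $\mathit{note}(c,y)$: member 1 of $c$ saw member 4 announce the target $y$.

A process is in one of four modes. It starts *seatless* and becomes *open* when it acquires a seat. It may then become *local*, in which case it stores values in its cell and avoids the pool. An open or local process may become *out*, in which case it uses the pool without announcements. Seats are never released.

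Fix an order of the registers. From its view $V$ and its latest scan $S$, a process computes the following.

1. The *position* of a process $q$ is the largest $j$ with $\mathit{claim}(q,j)\in V$, if there is one.
2. For a cell $c$, let $O_c=\{i:\mathit{out}(c,i)\in V\}$. The cell is *closed* if $O_c\neq\emptyset$. Let $s$ be the number of closed cells.
3. For a closed cell $c$, let $Y_c$ consist of the pool registers that are the target of its $X_1$ or $X_3$ in $S$, or that occur in a fact $\mathit{note}(c,y)\in V$. Let
$$L_c=\{X_1,X_2,X_3\}\setminus\{X_i: i\in O_c,\ i>\min O_c\}.$$
4. The *board* $\Sigma$ consists of the first $n-s$ registers of $P\setminus\bigcup_c Y_c$.
5. The *guests* are:
   - (a) the processes with position $4g+1$;
   - (b) for each position $j\le4g$ shared by at least two processes, the smallest of them;
   - (c) for each closed cell $c$, its member $\min O_c$.

   The $t$-th smallest guest is *assigned* the $t$-th register of $P\setminus\Sigma$.

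The *test set* of a process is $L_c$ if it is a local member of $c$, and $\Sigma$ otherwise. A value or fact is *confirmed* if, in $S$, it belongs to the view of every register of the test set.

The *duties* of a process are the following registers:

- the registers of its test set;
- its assigned register, if it is a guest and is not local;
- $X_i$, if it is member $i$ of $c$, is out, and $i>\min O_c$;
- the bell, if the view of the bell in $S$ lacks a fact of $V$.

A process $p$ creates facts by the rules below. Creating a *holds*, *local* or *out* fact makes it open, local or out, respectively. In R3–R6, $p$ is member $i$ of cell $c$.

- **R1.** While $p$ is seatless with position $j\le4g$, and $V$ contains $\mathit{holds}(q,j)$ for some $q$ or $\mathit{claim}(q,j)$ for some $q<p$, add $\mathit{claim}(p,j+1)$ to $V$.
- **R2.** If $p$ is seatless with position $j\le4g$, no other process has position $j$, and $\mathit{claim}(p,j)$ is confirmed, add $\mathit{holds}(p,j)$.
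- **R3.** If $p$ is open and $c$ is closed, add $\mathit{local}(c,i)$.
- **R4.** If $p$ is open, $i=1$, and the writer of $X_2$ in $S$ is member 4, add $\mathit{out}(c,1)$ and $\mathit{note}(c,y)$, where $y$ is the target of $X_2$ in $S$.
- **R5.** If $p$ is open, $i=2$, and $X_1\ne\bot$ in $S$, add $\mathit{out}(c,2)$.
- **R6.** If $p$ is local and $\mathit{local}(c,i')\in V$ for some $i'>i$, add $\mathit{out}(c,i)$.

Rules R1 and R2 follow the familiar flag technique for mutual exclusion [2]. Operations do not wait for a seat to be acquired.

**Algorithm 1: A wait-free weak-set, code for process $p$.**

```
initially (variables persist between operations):
    V := {claim(p,1)};  plan := empty list;  target := ⊥;  y := the bell

round:
 1  S := scan()
 2  V := V ∪ (all views in S)
 3  apply R1, ..., R6 in this order
 4  if R4 was applied then
 5      plan := (X3);  target := ⊥
 6  else if plan is empty or the mode of p changed in Line 3 then
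 7      y := the first duty after y in cyclic order
 8      if p is open and y ∈ P then             // p is member i
 9          plan := (Xi, y) if i ≤ 3, and (X2, X1, y) if i = 4
10          target := y
11      else plan := (y);  target := ⊥
12  remove the first register from plan and write (p, V, target) to it

add(v):
    V := V ∪ {v}
    repeat round until v was confirmed after Line 3 of that round

get:
    return all added values in the views of scan()
```

### 3.2 Analysis

Views only grow and are always copied whole. Hence a view that contains a fact also contains everything its creator knew when creating it. Member 4 is never out, so $|L_c|=4-|O_c|\ge1$ for a closed cell.

**Lemma 1** (cf. [12, Lemma 1]). *Suppose that at some time $x$ is in the view of register $r$ and of every process pending on $r$. Then $x$ stays in the view of $r$ forever.*

*Proof.* Consider the first later write to $r$ that lacks $x$. It was not pending at the given time. So the scan of its round took place afterwards, while $x$ was in $r$, and the writer acquired $x$ in Line 2. This is a contradiction. ∎

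In Lemmas 2–4, a process $p$ tests for confirmation, either in R2 or after Line 3, using a scan taken at time $\tau$. We assume that no seat has had two holders up to $\tau$. Lemma 5 removes this assumption. Under it, each cell has at most one note, so $|Y_c|\le3$. As $|P|-3g=2n-7g\ge n$, the board is well defined.

**Lemma 2.** *If $p$ is not local and $c$ is closed in its view, then some member of $c$ other than $p$ is not pending on any register of $P\setminus Y_c$ at time $\tau$.*

*Proof.* Suppose first that some member of $c$ has become local by time $\tau$. Among these members, the one with the highest seat cannot have applied R6, so it is still local. It differs from $p$ and is not pending on a pool register.

Now suppose that no member has become local. Then members 3 and 4, if they exist, are open. So far, $X_1$ has been written only by members 1 and 4 while open. Register $X_3$ has been written only by member 3 and by the single write of member 1 planned in Line 5. By R3, $p$ is not an open member of $c$. Note also that if an open member is pending on a pool register $y'$, then its immediately preceding writes were its announcements with target $y'$. We distinguish three cases.

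*Case 1: $1\in O_c$.* Member 1 applied R4 at a time $\sigma\le\tau$, and $p$ knows the resulting fact $\mathit{note}(c,y)$. We show that member 4 has the required property. Suppose it is pending on $y'\in P$. Its last two writes were to $X_2$ and then $X_1$, both with target $y'$.

If the second write is still in $X_1$, then $y'\in Y_c$. Otherwise member 1 overwrote it, necessarily before $\sigma$. Then the write to $X_2$ also precedes $\sigma$, and it is the latest write of member 4 to that register. It is therefore the write seen in R4. Hence $y'=y\in Y_c$.

*Case 2: $1\notin O_c$ and $X_3\ne\bot$.* The write of member 1 to $X_3$ contains $\mathit{out}(c,1)$, so the current writer of $X_3$ must be member 3. If member 3 is pending on a pool register, that register is the target of $X_3$ and lies in $Y_c$.

*Case 3: $1\notin O_c$ and $X_3=\bot$.* Here $O_c=\{2\}$, so R5 has been applied and $X_1\neq\bot$. Let $q$ be the current writer of $X_1$. If $q$ is open, the only pool register on which it can be pending is the target of $X_1$, which lies in $Y_c$.

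Otherwise $q$ is member 1 and has applied R4. Since $X_3=\bot$, it is still pending on $X_3$. It differs from $p$, because $p$ does not know $\mathit{out}(c,1)$. ∎

**Lemma 3.** *If $p$ is a local member of $c$, then fewer than $|L_c|$ other processes are pending on registers of $L_c$ at time $\tau$.*

*Proof.* Only members write in a cell. Let $O^*$ be the set of seats $i$ for which $\mathit{out}(c,i)$ has been written to some register before $\tau$. Since $p$ is not out, $O^*$ includes $O_c$ and does not contain the seat of $p$.

A member $i\in O^*$ has already performed any write it planned in Line 5. It can therefore be pending in the cell only on $X_i$, and only if it has read $\mathit{out}(c,i')$ for some $i'<i$. Thus member $\min O^*$ is not pending in the cell, and the members in $O_c\setminus\{\min O_c\}$ are not pending on $L_c$.

These are $|O_c|$ distinct members other than $p$. At most $3-|O_c|=|L_c|-1$ other members remain. ∎

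**Lemma 4.** *If $x$ is confirmed at time $\tau$, then some register contains $x$ at all later times.*

*Proof.* If $p$ is not local, Lemma 2 gives $s$ distinct processes other than $p$ that are not pending on $\Sigma$. So at most $n-1-s<|\Sigma|$ other processes are pending on $\Sigma$. If $p$ is local, Lemma 3 gives the corresponding inequality for $L_c$.

In both cases there is a register of the test set on which no process other than $p$ is pending. That register contains $x$, and $p$ knows $x$. Lemma 1 applies. ∎

**Lemma 5.** *No seat is acquired by two processes.*

*Proof.* Consider the first time a process $q$ acquires a seat $j$ that another process $p$ acquired earlier. Lemma 4 applies to the test made by $p$ in R2, so $q$ knows $\mathit{claim}(p,j)$. Since $p$ makes no further claims, it has position $j$ in the view of $q$. This contradicts the condition of R2. ∎

We turn to liveness. The next lemma shows that every guest is assigned a register.

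**Lemma 6.** *Every view has at most $n-4g+s=|P\setminus\Sigma|$ guests.*

*Proof.* There are $s$ guests of type (c), so it suffices to bound types (a) and (b) together by $n-4g$. If there is no guest of type (a), there are at most $n/2\le n-4g$ guests of type (b).

Otherwise the view contains a claim for every seat $j$. By R1, the smallest claimant of $j$ in the view either has position $j$ or left after learning of a holder of $j$. In the second case, that holder has position $j$ in the view. So each of the $4g$ positions is occupied, and each contains a process that is of neither type (a) nor type (b). ∎

Fix an infinite execution. Call a process *live* if it executes infinitely many rounds, and suppose that there is such a process. Eventually only live processes write.

**Lemma 7.** *Eventually all live processes have the same fixed set of facts, and compute the same fixed board and assignment of registers to guests.*

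*Proof.* Only finitely many facts can be created, so the facts of each process eventually stop changing. A process selects the bell only if the facts it read there form a proper subset of its own.

Suppose that the bell is written infinitely often. As in [6], we consider a minimal view. Among the processes that write the bell infinitely often, choose one whose final set of facts is minimal under inclusion. Eventually the bell always holds the final facts of one of these processes. The chosen process then never selects it again, a contradiction.

So the bell eventually holds a fixed set $F$ of facts, and every live process learns $F$. A live process that knew more would have the bell as a duty forever, and Line 7 would select it again. Hence all live processes have exactly the facts $F$.

By R3, the live members of a cell closed in $F$ are eventually local or out, and they write only the target $\bot$. The targets stored in such a cell therefore eventually stop changing. Together with $F$, they determine the board and the assignment. ∎

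It follows that the mode and the duties of a live process are eventually fixed, and that it writes each of these duties infinitely often. If it remains open, it also writes its announcement registers infinitely often.

**Lemma 8.** *For every live process $p$, there is a register that is written infinitely often by $p$ and only finitely often by the others.*

*Proof.* We use the final facts and modes. A guest that is not local has its assigned register.

Suppose that $p$ is seatless. If its position is $4g+1$, it is a guest. Otherwise let $j$ be its position. All sufficiently late writes contain $\mathit{claim}(p,j)$, and $p$ writes every board register infinitely often. So the claim is eventually confirmed. Since R2 is not applied, another process has position $j$. Since R1 is not applied, $p$ is the smallest such process. Hence $p$ is a guest.

Suppose that $p$ is a member of a cell that is not closed. All live members of this cell are open, and only member 3 can write $X_3$ infinitely often. For the other three members there are three possibilities.

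- Member 2 is live. Since it never applies R5, $X_1$ is never written. So members 1 and 4 are not live, and member 2 has $X_2$ to itself.
- Member 4 is live and member 2 is not. Then member 4 has $X_2$ to itself. Member 1 is not live, since it would eventually apply R4.
- Neither member 2 nor member 4 is live. Then member 1, if live, has $X_1$ to itself.

Finally, suppose that $p$ is a member of a closed cell $c$. Every live member is local or out, and by R6 at most one of them is local. Member $\min O_c$ is a guest and has no duty in the cell. Every other out member $i$ has only $X_i$ as a duty in the cell, and the local member has only the nonempty set $L_c$. These sets are pairwise disjoint. ∎

**Theorem 1.** *Algorithm 1 is a comparison-based wait-free implementation of a weak-set, and hence of a single-writer memory, from $\lceil15n/8\rceil+1$ registers.*

*Proof.* Identifiers are only copied and compared. A value enters a view for the first time through an add of that value. When an add completes, its value has been confirmed, so by Lemmas 4 and 5 every later get returns it.

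A get terminates because scans are wait-free. Suppose that $p$ takes infinitely many steps in $\mathit{add}(v)$. Then $p$ is live, and the register given by Lemma 8 eventually contains $v$ forever. Every live process learns $v$, so all sufficiently late writes contain it. The test set of $p$ is eventually fixed, and $p$ writes each of its registers infinitely often. Hence $v$ is eventually confirmed, a contradiction. ∎

A wait-free implementation is $k$-obstruction-free for every $k$. Theorem 1 therefore refutes Conjecture 1 of [12] for every $n\ge24$ and every $k$ with $\lceil7n/8\rceil+3\le k\le n$.

## 4 Lower bounds for wait-free weak-sets

Fix any wait-free weak-set implementation from $m$ registers. We stop processes one at a time. Each stopped process forces the running ones to give up a register, since otherwise it could never be heard again. We then arrange that a stopped process may be about to write either of two registers, and that the others cannot tell which. If $m$ is close to $n$, the running processes cannot afford both losses.

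### 4.1 Stable configurations

Let the processes be $p_1,\dots,p_{n-1},z$, in increasing order of identifiers if they have any. Let $K=\{p_1,\dots,p_{n-1}\}$. Each $p_i$ performs a fixed infinite sequence of adds, and all values in these sequences are distinct. Process $z$ may perform arbitrary operations. Invocations count as local steps.

A *configuration* consists of the states of the processes and the contents of the registers. It is *reachable* if a finite execution of this kind leads to it. All configurations below are reachable. A process *covers* a register if its next step writes that register. A *block write* to a covered set $H$ consists of one such step for each register of $H$.

For $A\subseteq K$, an *$A$-execution* contains only steps of processes in $A$. Let $W_A(C)$ be the set of registers written in some $A$-execution from $C$. This set does not depend on the states of processes outside $A$, and it can only shrink along an $A$-execution. We call $C$ *$A$-stable* if no $A$-execution from $C$ shrinks it. Since $m$ is finite, some $A$-execution from any configuration reaches an $A$-stable one.

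We use the following consequence of the specification.

> (†) If $\mathit{add}(v)$ completes in one finite execution and is never invoked in another, then no process has the same state and faces the same register contents at the end of both.

Otherwise that process could run alone, finish its current operation, and perform a get with the same result in both cases. Call a value *new* if no add of it has been invoked so far.

**Lemma 9.** *Suppose that in $C$ a set $H$ of registers is covered by processes outside $A\subseteq K$. Then every $p\in A$, running alone from $C$, writes outside $H$. Moreover, $|W_A(C)\setminus H|\ge|A|$.*

*Proof.* Suppose that $p$ writes only in $H$. Let it complete an add of a new value, and then perform a block write to $H$. For every other process, the result is the same as that of the block write alone. This contradicts (†).

For the second claim, run each process of $A$ in turn until it covers a register that is neither in $H$ nor covered by an earlier one. The first claim shows that this is possible. ∎

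**Lemma 10.** *If $C$ is $B$-stable, $B\neq\emptyset$ and $q\in K\setminus B$, then $W_B(C)$ is a proper subset of $W_{B\cup\{q\}}(C)$.*

*Proof.* Suppose that both sets equal $R$. We construct an infinite execution in phases. After each phase, the configuration differs only in the state of $q$ from one reached from $C$ by a $B$-execution.

In a phase, run $q$ until it first covers a register $r$. This happens by Lemma 9, and $r\in R$. By stability, there is a $B$-execution from the current configuration that ends with a write to $r$. Perform it, inserting the write of $q$ just before its last step. The write of $q$ leaves no trace, so the invariant is preserved.

Process $q$ takes infinitely many steps, so it completes an add of a value that was new in $C$. At the end of that phase, (†) is violated for the processes in $B$. ∎

### 4.2 Stopping a process at one of two registers

**Definition 1.** A configuration $C$ *hides $z$ on* a set $E$ of registers if, for every $r\in E$, there is a reachable configuration that differs from $C$ only in the state of $z$ and in which $z$ covers $r$.

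This property is preserved by $K$-executions.

**Lemma 11.** *Let $C$ be $A$-stable and hide $z$ on $E$. Let $R=W_A(C)$ and $U\subseteq R$. Suppose that, for an integer $d\ge0$,*
$$R\setminus U\subseteq E,\qquad |R|\le|A|+d,\qquad |A|\ge|U|+d+2.$$
*Then there are two $A$-executions from $C$ whose final configurations differ only in the state of one process $q\in A$, and in which $q$ covers two different registers of $R\setminus U$.*

*Proof.* We maintain a set $B\subseteq A$, a $B$-stable configuration $D$, and a set $H$ covered by $A\setminus B$. Initially $B=A$, $D=C$ and $H=\emptyset$. To *park* a process on $y\in W_B(D)\setminus H$, run $B$ until one of its processes covers $y$. Remove that process from $B$, add $y$ to $H$, and run the rest of $B$ to a stable configuration.

Consider
$$\chi=|W_B(D)\setminus H|-|B|.$$
Initially $\chi\le d$. Parking never increases $\chi$, and $\chi\ge0$ by Lemma 9.

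First park processes on registers of $U$ until $U\cap W_B(D)\subseteq H$. Then, as long as some way of parking a process strictly decreases $\chi$, perform it. At most $|U|+d$ processes are parked, so $|B|\ge2$ at the end. Put $Z=W_B(D)\setminus H$. Then $Z\subseteq R\setminus U\subseteq E$. Since $\chi$ cannot be decreased, the following holds.

> (‡) If a $B$-execution from $D$ reaches a configuration $D'$ in which $q\in B$ covers $y\in Z$, then $Z\setminus\{y\}\subseteq W_{B\setminus\{q\}}(D')$.

Fix $q\in B$ and let it run alone from $D$. By Lemma 9 it writes outside $H$, and all such writes are in $Z$. They cannot all go to one register $y$. Indeed, $y$ would lie in $E$, so we could let $z$ cover $y$ and contradict Lemma 9 for $H\cup\{y\}$. The run thus contains a configuration $D_0$ in which $q$ covers some $y\in Z$, and the following write of $q$ outside $H$ goes to a register $y'\in Z\setminus\{y\}$.

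By (‡), some $(B\setminus\{q\})$-execution passes through configurations $D_0,D_1,\dots,D_t$ and ends with a process $p$ covering $y'$. Let $\gamma_i$ be the execution from $D_i$ in which $q$ writes $y$ and continues alone until it first covers a register outside $H$. Call that register $y_i$. It exists by Lemma 9 and lies in $Z$, and $y_0=y'$. Let $\beta$ be the block write to $H$ by the parked processes.

*Case 1: $y_t=y'$.* After $\gamma_t$, both $p$ and $q$ cover $y'$. In the first execution, $q$ stops there. In the second, it continues alone until it first covers a register outside $H\cup\{y'\}$. This register exists by Lemma 9 and lies in $Z$. Complete both executions by the write of $p$ and by $\beta$. These steps erase all additional writes of $q$.

*Case 2: $y_t\neq y'$.* Choose $i$ with $y_i\ne y_{i+1}$, and let $e$ be the step from $D_i$ to $D_{i+1}$. Since $e$ affects the run of $q$, it is a write. It is not a write to $y$, which $q$ overwrites immediately. From $D_i$, consider the executions
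$$\gamma_i\,e\,\beta\qquad\text{and}\qquad e\,\gamma_{i+1}\,\beta .$$
Outside $H$, both perform the same write to $y$ and at most the one further write $e$, to a different register. Inside $H$, the final contents are determined by $\beta$. So the final configurations differ only in the state of $q$, which covers $y_i$ in one and $y_{i+1}$ in the other. ∎

**Lemma 12.** *Let $C_0$ be $K$-stable and hide $z$ on $E$. Let $b=|W_K(C_0)\setminus E|$ and $d=m-n+1$. Then $n-b\le5d+2$.*

*Proof.* Lemma 9 gives $d\ge0$. Suppose, for a contradiction, that $|K|-b\ge5d+2$.

We maintain a set $A\subseteq K$ of running processes and an $A$-stable configuration $C$, reached from $C_0$ by a $K$-execution. Initially $A=K$ and $C=C_0$. Each stopped process in $K\setminus A$ has one or two *options*. An option is a state in which the process covers a register. We ensure that all options cover distinct registers, and that substituting any choice of options into $C$ gives a reachable configuration. Steps of $A$ preserve this property. Let $U$ be the set of registers covered by options, and let $R=W_A(C)$.

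After stopping a process, we always run the remaining ones to a stable configuration. By Lemma 10, this removes at least one register from $R$. Hence
$$|R|\le|A|+d$$
holds throughout.

Let $f$ be the number of stopped processes with an option that covers a register of $R$. Choosing these options and applying Lemma 9 gives $|R|-f\ge|A|$. It follows that $f\le d$ and $|R\cap U|\le2f\le2d$. For $\psi=|R\setminus U|-|A|$ we obtain
$$-d\le -f\le\psi\le d.\tag{1}$$

The construction has two stages. In the first, as long as $R$ contains a register outside $E\cup U$, run $A$ until a process covers that register. Stop this process, with its current state as its only option. This happens at most $b$ times. Afterwards $|A|\ge5d+2$, and $R\setminus U\subseteq E$ holds from then on.

In the second stage, apply Lemma 11 with $R\cap U$ in place of $U$. Follow either of the two executions and stop $q$, with its two final states as options. Both executions have the same effect for every choice of the earlier options, so all combinations remain reachable.

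We can do this $2d+1$ times, because before each application
$$|A|\ge3d+2\ge|R\cap U|+d+2.$$
Each application removes at least two registers from $R\setminus U$ and one process from $A$. In total, $\psi$ decreases by at least $2d+1$, which contradicts (1). ∎

### 4.3 Anonymous processes

**Theorem 2.** *Every wait-free weak-set implementation for $n$ anonymous processes uses at least $(6n-7)/5$ registers.*

*Proof.* Run $K$ from the initial configuration to a $K$-stable configuration $C$, and put $E=W_K(C)$. By stability, we can continue until every register of $E$ has been written. Let $C_0$ be the resulting configuration.

Let $r\in E$, and consider a write to $r$ by some process $p$ in this execution. Let $z$ invoke the same operations as $p$ and repeat each step of $p$ immediately after it, stopping just before that write. This changes neither the register contents nor the states of the other processes, and it leaves $z$ covering $r$.

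So $C_0$ hides $z$ on $E=W_K(C_0)$. Lemma 12 with $b=0$ gives $n\le5(m-n+1)+2$. ∎

### 4.4 Comparison-based processes

With identifiers, $z$ cannot copy another process unnoticed. It can, however, take the place of a process that has not yet started.

**Lemma 13.** *If $h(h-1)/2\le n-2$, then some configuration hides $z$ on a set of $h$ registers.*

*Proof.* For $i=0,\dots,h$, we construct a $K$-execution from the initial configuration that hides $z$ on a set $E$ of size $i$. Its participants form an initial segment of $p_1,p_2,\dots$ of length at most $i(i-1)/2$. For $i=0$, take the empty execution.

Given the execution for $i<h$, set $H=\emptyset$. Let $p$ be the first process of $K$ that has not started. Consider the run of $p$ alone until it first covers a register $r\notin H$, which exists by Lemma 9. If $r\in E$, append this run, add $r$ to $H$, and repeat with the next process. This happens at most $i$ times. Since $i(i+1)/2\le n-2$, an unstarted process of $K$ is always available.

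Eventually the run under consideration leads to some $r\notin E$. Do not append it, and append only the block write to $H$.

Both $p$ and $z$ are larger than all participants so far. As the implementation is comparison-based, $z$ could have performed the omitted run, with the same arguments, before the block write. It would then cover $r$, and all its writes would have been erased. So the new configuration hides $z$ on $E\cup\{r\}$. ∎

**Theorem 3.** *For $n\ge5$, every comparison-based wait-free implementation of a weak-set or a single-writer memory uses at least*
$$n+\frac{\lfloor\sqrt{2n}\rfloor-7}{6}$$
*registers.*

*Proof.* Let $h=\lfloor\sqrt{2n}\rfloor\ge3$. The integer $h(h-1)/2$ is at most $n-h/2$, and hence at most $n-2$. Take the configuration of Lemma 13 and run $K$ to a $K$-stable configuration. Lemma 12 applies with $b\le m-h$ and gives
$$n-m+h\le5(m-n+1)+2.$$
Thus $6(m-n)\ge h-7$. ∎

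## 5 Conclusions

We have given a wait-free emulation of single-writer memory from $\lceil15n/8\rceil+1$ registers. It shows that $2n-1$ registers are not necessary and disproves the conjecture of Imbs, Kuznetsov and Rieutord.

We have also shown that no constant number of additional registers makes up the difference between lock-freedom and wait-freedom. The difference is $\Omega(\sqrt n)$ for comparison-based processes and $\Omega(n)$ for anonymous ones.

The exact space complexity remains open in both models. In particular, we do not know whether $n+o(n)$ registers suffice with identifiers, or whether anonymous processes can manage with $(2-\varepsilon)n$ registers for some fixed $\varepsilon>0$.

## References

[1] Y. Afek, H. Attiya, D. Dolev, E. Gafni, M. Merritt and N. Shavit. Atomic snapshots of shared memory. *Journal of the ACM* 40(4), 1993.

[2] J. E. Burns and N. A. Lynch. Bounds on shared memory for mutual exclusion. *Information and Computation* 107(2), 1993.

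[3] C. Delporte-Gallet and H. Fauconnier. Two consensus algorithms with atomic registers and failure detector Ω. *ICDCN*, 2009.

[4] C. Delporte-Gallet, H. Fauconnier, E. Gafni and L. Lamport. Adaptive register allocation with a linear number of registers. *DISC*, 2013.

[5] C. Delporte-Gallet, H. Fauconnier, E. Gafni and S. Rajsbaum. Linear space bootstrap communication schemes. *Theoretical Computer Science* 561, 2015.

[6] C. Delporte-Gallet, H. Fauconnier, S. Rajsbaum and N. Yanagisawa. A characterization of colorless anonymous t-resilient task computability. arXiv:1712.04393, 2017.

[7] C. Delporte-Gallet, H. Fauconnier, S. Rajsbaum and N. Yanagisawa. An anonymous wait-free weak-set object implementation. *NETYS*, 2018.

[8] C. Delporte-Gallet, H. Fauconnier and A. Tielmann. Fault-tolerant consensus in unknown and anonymous networks. arXiv:0903.3461, 2009.

[9] F. Ellen, P. Fatourou and E. Ruppert. The space complexity of unbounded timestamps. *Distributed Computing* 21(2), 2008.

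[10] F. Fich, M. Herlihy and N. Shavit. On the space complexity of randomized synchronization. *Journal of the ACM* 45(5), 1998.

[11] M. J. Fischer, N. A. Lynch and M. S. Paterson. Impossibility of distributed consensus with one faulty process. *Journal of the ACM* 32(2), 1985.

[12] D. Imbs, P. Kuznetsov and T. Rieutord. Progress-space tradeoffs in single-writer memory implementations. *OPODIS*, 2017. arXiv:1709.01879.
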